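# Twisted conjugacy under abstract automorphisms of linear algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhunia and Bose proved that a connected linear algebraic group has infinitely many twisted conjugacy classes for every algebraic automorphism if and only if every algebraic automorphism has infinitely many fixed points. We prove corresponding theorems for all automorphisms of the abstract group. For groups with connected centre defined over the algebraic closure of the prime field, we obtain a necessary and sufficient condition for property $R_\infty$ over every algebraically closed field.

## 1. Introduction

For an automorphism $\varphi$ of a group $G$, let $G^\varphi$ be its fixed subgroup, and let $R(\varphi)$ be the number of orbits of the action $(g,x)\mapsto gx\varphi(g)^{-1}$. The group has *property $R_\infty$* if $R(\varphi)=\infty$ for all $\varphi$.

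Let $G$ be a connected linear algebraic group over an algebraically closed field $k$, identified with $G(k)$. An *automorphism* always means an automorphism of the abstract group, unless we call it algebraic.

### Previously known results

**(A)** Bhunia and Bose [BB1, BB2], building on Steinberg [St1, Theorem 10.1], proved that for an *algebraic* automorphism $\psi$,
$$R(\psi)<\infty\iff R(\psi)=1\iff G^\psi\text{ is finite},$$
and that these conditions force $G$ to be solvable. Thus $R(\psi)=\infty$ for all algebraic $\psi$ if and only if $G^\psi$ is infinite for all algebraic $\psi$. This is the main theorem of [BB2]. They also showed that Borel subgroups of nontrivial semisimple groups have this "algebraic $R_\infty$-property".

**(B)** If $k$ has finite transcendence degree over $\mathbb Q$, every nontrivial semisimple group has $R_\infty$ (Fel'shtyn and Nasybullov [FN, Theorem 4.1]). Hence so does every non-solvable $G$.

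**(C)** If $k$ has infinite transcendence degree over $\mathbb Q$, the classical groups have automorphisms with $R(\varphi)=1$ (Nasybullov [N1, N2]). So do Borel subgroups of simple groups when the degree is countable [BB2, Theorem 3.5]. The uncountable case is left open there.

For divisible abelian groups, $R(\varphi)\in\{1,\infty\}$ [DG]. Later work treats triangular groups over domains with finitely generated unit group [LS] and continuous automorphisms of Lie groups [PS]. I know of no earlier general result on $R(\varphi)$ for abstract automorphisms of solvable algebraic groups. Such automorphisms can involve field automorphisms, derivations of $k$, and arbitrary homomorphisms into the centre.

### New results

Call $G$ a *stem group* if it has no direct factor $\mathbb G_a$ or $\mathbb G_m$. Put $G^\flat=G$ if $G$ is a stem group, and $G^\flat=G/Z(G)$ otherwise.

**Theorem 1.** *Let $k$ have finite transcendence degree over $\mathbb Q$, and let $\varphi$ be any automorphism of a connected linear algebraic group $G$ over $k$.*

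*(a) $R(\varphi)\in\{1,\infty\}$.*

*(b) If $G$ is a stem group and $R(\varphi)<\infty$, then $G^\varphi$ is finite.*

*(c) If $G$ is a stem group and $k=\overline{\mathbb Q}$, then $R(\varphi)<\infty$ if and only if $G^\varphi$ is finite. Hence $G$ has $R_\infty$ if and only if every automorphism has infinitely many fixed points.*

**Theorem 2.** *Let $k$ be any algebraically closed field. Let $G$ be a connected linear algebraic group with connected centre, defined over the algebraic closure of the prime field. Then $G$ has $R_\infty$ if and only if both of the following hold:*

*(i) $k$ has characteristic $0$ and finite transcendence degree;*

*(ii) every algebraic automorphism of $G$ has infinitely many fixed points on $G^\flat$.*

So for these stem groups, the hypothesis of Bhunia and Bose, which concerns only algebraic automorphisms, implies the full property $R_\infty$ over exactly the fields in (i).

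**Theorem 3.** *If $k$ has infinite transcendence degree over its prime field, every connected algebraic group over $k$ has an automorphism with $R(\varphi)=1$.*

**Corollary 4.** *A Borel subgroup of a nontrivial semisimple group has $R_\infty$ if and only if $k$ has characteristic $0$ and finite transcendence degree.*

Section 8 shows that the hypotheses on the field in Theorem 1(a) and (c), the stem hypothesis in (c), and the connectedness of the centre in Theorem 2 cannot be dropped. I do not prove Theorem 2 for groups with no model over the algebraic closure of the prime field. Theorems 1 and 3 need no such model.

**Sources of ideas.** Proposition 3.1 adapts to correspondences the method of Fakhruddin [Fa] and Amerik [Am]: find a periodic point modulo $p$, then work $p$-adically near it. Its first step is the standard limit-degree argument of difference algebra. Section 4 uses a variant of Myasnikov's maximal ring of scalars (see [KM, §2]). Theorem 3 is the easy part: it combines Nasybullov's chain construction with a standard generic-point extension (cf. [DHW, Appendix]).

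## 2. Preliminaries

Induced automorphisms are also written $\varphi$, with a subscript when needed. The first lemma is standard.

**Lemma 2.1.** *Let $N$ be a normal subgroup of a group $G$ with $\varphi(N)=N$, and let $Q=G/N$.*

1. *$R(\varphi_Q)\le R(\varphi)$. If $R(\varphi_N)=R(\varphi_Q)=1$, then $R(\varphi)=1$.*
2. *If $R(\varphi)<\infty$ and $Q^\varphi$ is finite, then $R(\varphi_N)<\infty$.*
3. *If $G^\varphi$ is finite, and either $N$ is finite or $R(\varphi_N)=1$, then $Q^\varphi$ is finite.*
4. *If $N$ is finite and $R(\varphi_Q)<\infty$, then $R(\varphi)<\infty$.*

*Proof.* Parts 1 and 4 are immediate. If $x$ and $gx\varphi(g)^{-1}$ lie in $N$, then $gN\in Q^\varphi$. So each class of $G$ meets at most $|Q^\varphi|$ classes of $N$, which gives 2.

For 3, the map $g\mapsto g^{-1}\varphi(g)$ sends the preimage of $Q^\varphi$ into $N$, and its nonempty fibres are cosets of $G^\varphi$. This settles the case of finite $N$. If $R(\varphi_N)=1$, write $g^{-1}\varphi(g)=n^{-1}\varphi(n)$ with $n\in N$. Then $gn^{-1}\in G^\varphi$, so $G^\varphi\to Q^\varphi$ is onto. ∎

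For an abelian group, $R(\varphi)=|\operatorname{coker}(\varphi-1)|$, which is $1$ or $\infty$ if the group is divisible. We also use the following elementary fact.

**(Cyc)** If $\alpha$ permutes the summands of an abelian group $M_1\oplus\dots\oplus M_m$ cyclically, then the kernel and cokernel of $\alpha-1$ are isomorphic to those of $\alpha^m-1$ on $M_1$.

**Lemma 2.2.** *In characteristic $0$, a connected solvable group $G$ is a stem group if and only if $Z(G)^\circ\subset G'=[G,G]$. In general $G=A\times H$, with $A$ connected commutative and $H$ a stem group.*

*Proof.* A factor $\mathbb G_a$ or $\mathbb G_m$ is central and not contained in $G'$.

Conversely, suppose $Z(G)^\circ\not\subset G'$. Then there is a central $\mathbb G_m$, or a central $\mathbb G_a$ not contained in $G'$. As $G'$ is unipotent, this subgroup embeds in $G/G'$. That group is a torus times a vector group, so the image is a direct factor. Thus $G$ retracts onto the central subgroup, which is therefore a direct factor of $G$. The last assertion follows by induction on dimension. ∎

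**In Sections 3–5, $k$ has finite transcendence degree $d$ over $\mathbb Q$.**

## 3. Difference equations

Call $\sigma\in\operatorname{Aut}k$ *locally finite* if all its orbits are finite. In that case each finite subset of $k$ lies in a finitely generated $\sigma$-stable subfield $L$, and $\sigma$ has finite order on $L$. Every automorphism of $\overline{\mathbb Q}$ is locally finite.

We use the following theorem of Hrushovski, in the form proved by Varshavsky [Va, Theorem 0.1].

**(HV)** Let $c_1,c_2:C\to X$ be dominant morphisms of irreducible varieties over $\overline{\mathbb F}_q$, with $X$ defined over $\mathbb F_q$. For all large $n$ there is $z\in C(\overline{\mathbb F}_q)$ with $c_2(z)=\mathrm{Fr}_q^n(c_1(z))$.

**Proposition 3.1.** *Suppose $\sigma$ is not locally finite, and let $\Sigma\subset k$ be finite. There are a subfield $K\supset\Sigma$, with $\sigma K=K$ and $k/K$ algebraic, and an element $c\in K^\times$, such that $\sigma^n(c)/c$ is not a square in $K$ for any $n\ge1$.*

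*Proof.* **Step 1: a $\sigma$-stable ring.** Let $F$ be a finitely generated subfield containing $\Sigma$ and a transcendence basis $t=(t_1,\dots,t_d)$. Let $F_{i,j}$ be the compositum of $\sigma^iF,\dots,\sigma^jF$. The finite degrees $[F_{0,n+1}:F_{0,n}]$ do not increase with $n$. After replacing $F$ by some $F_{0,n}$, they are constant. Comparing dimensions then gives
$$F_{i,j}=F_{i,i+1}\otimes_{\sigma^{i+1}F}\cdots\otimes_{\sigma^{j-1}F}F_{j-1,j}.\tag{1}$$
Put $K=\bigcup_n F_{-n,n}$.

By generic étaleness, choose an étale $\mathbb Z[t]$-algebra $A\subset F$ with fraction field $F$. Choose a localization $B_0$ of $A\cdot\sigma(A)$ at one nonzero element that is étale over both $A$ and $\sigma A$. Put
$$B_{i,j}=\sigma^iB_0\otimes_{\sigma^{i+1}A}\cdots\otimes_{\sigma^{j-1}A}\sigma^{j-1}B_0 .$$
This ring is étale over each factor, so nonzero elements of the factors are not zero divisors. Inverting them gives the field (1). Thus $B_{i,j}$ embeds in $K$, and $B=\bigcup_nB_{-n,n}$ is a $\sigma$-stable ring with fraction field $K$.

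**Step 2: a periodic point.** Let $X=\operatorname{Spec}A$ and $Y=\operatorname{Spec}B_0$. Let $c_1,c_2:Y\to X$ be the étale maps given by the inclusion and by $\sigma$. A homomorphism $B\to\overline{\mathbb F}_p$ is the same as a sequence $(y_i)_{i\in\mathbb Z}$ in $Y(\overline{\mathbb F}_p)$ with $c_2(y_i)=c_1(y_{i+1})$.

Every nonzero element of $A$ divides a nonzero element of $\mathbb Z[t]$. So the open set $c_1(Y)$ contains the non-vanishing locus of some nonzero $g\in\mathbb Z[t]$. Choose a prime $p\nmid g$ with $X_{\overline{\mathbb F}_p}\ne\emptyset$, and work over $\overline{\mathbb F}_p$. Both $X$ and $Y$ are then smooth, and $c_1(Y)$ meets every component of $X$.

Form the finite directed graph whose vertices and edges are the components of $X$ and of $Y$. Every vertex has an outgoing edge, so there is a cycle. The fibre product of the edges along this cycle is nonempty, because étale maps are open. A component $C$ of it has two étale maps, its endpoints, to a single component of $X$.

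Choose $q$ such that all these data are defined over $\mathbb F_q$, and take $z\in C$ and $n$ from (HV). Concatenating the finite paths $\mathrm{Fr}_q^{nj}(z)$, $j\in\mathbb Z$, gives a periodic sequence $(y_i)$. We obtain a homomorphism $\theta:B\to\overline{\mathbb F}_p$ with $\theta\tau=\theta$, where $\tau$ is a positive power of $\sigma$. Its image is a finite field $\kappa$.

**Step 3: completion.** For large $n$, the maps $B_{-n,n}\to B_{-n-1,n+1}$ are étale with trivial residue extension at $\ker\theta$. They therefore induce isomorphisms of completed local rings. Call the common completion $\Lambda$, with maximal ideal $\mathfrak n$. It contains $B$ and is the completion of $B$ at $\ker\theta$. So $\tau$ extends to an automorphism of $\Lambda$.

Let $P_i$ be a monic integer lift of the minimal polynomial of $\theta(t_i)$ over $\mathbb F_p$, and put $u_i=P_i(t_i)\in K$. By étaleness over $\mathbb Z[t]$, the elements $p,u_1,\dots,u_d$ form a regular system of parameters. Hence $\Lambda=W[[u_1,\dots,u_d]]$, where $W$ is the ring of Witt vectors of $\kappa$. Since $\tau$ is trivial on $\kappa$, it is trivial on $W$.

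Replace $\tau$ by a power acting trivially on the finite ring $\Lambda/\mathfrak n^3$. Write $\tau(u)=h(u)$. Then
$$\Theta(z):=h(pz)/p=z+p^2H(z),$$
where $H$ is a tuple of power series over $W$ whose coefficients tend to $0$. The iterates of $\Theta$ have the same form.

Every periodic point $z\in W^d$ of $\Theta$ is fixed. Otherwise, after passing to an iterate, $z$ has prime period $\ell$. Let $J\neq0$ be the ideal generated by the coordinates of $\Delta=\Theta z-z$. By induction $\Theta^jz\equiv z \pmod J$, so $\Theta^{j+1}z-\Theta^jz\equiv\Delta\pmod{p^2J}$. Summing over a period gives $\ell\Delta\equiv0\pmod{p^2J}$. This is impossible, since $p^2\nmid\ell$.

**Step 4: conclusion.** Suppose no $c$ as in the statement exists. Then every class in $K^\times/K^{\times2}$ is $\sigma$-periodic.

Fix $z\in\mathbb Z^d$ and put $a_i=u_i-pz_i\in K^\times$. For some $n\geq1$, all the quotients $\tau^n(a_i)/a_i$ are squares. Both $a_i$ and $\tau^n(a_i)$ are primes of the factorial ring $\Lambda$, so they are associates. Evaluating at $u=pz$ gives $\Theta^nz=z$, and hence $\Theta z=z$.

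Thus $H$ vanishes on $\mathbb Z^d$. By Strassmann's theorem in each variable, $H=0$. So $\tau$ is the identity on $\Lambda$, and therefore on $K$. As $k/K$ is algebraic, $\sigma$ is locally finite, a contradiction. ∎

In the setting of Proposition 3.1, put $\Gamma=\operatorname{Gal}(k/K)$ and $s=\sqrt c$. Let $\varepsilon_n:\Gamma\to\{\pm1\}$ be the character by which $\Gamma$ acts on $\sigma^n(s)$. By Kummer theory the $\varepsilon_n$, $n\in\mathbb Z$, are distinct.

**Lemma 3.2.** *Let $\Gamma$ act linearly, with open stabilizers, on a $\mathbb Q$-vector space $M$. Let $f$ be an automorphism of $M$ with $f\gamma f^{-1}=\sigma\gamma\sigma^{-1}$ for $\gamma\in\Gamma$. If $\varepsilon_0$ occurs in $M$, then $f-1$ is not surjective.*

*Proof.* The module $M$ is the direct sum of its isotypic components. The map $f$ permutes them, sending the $\varepsilon_n$-component to the $\varepsilon_{n+1}$-component.

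Let $b\ne0$ lie in the $\varepsilon_0$-component, and suppose $b=fx-x$. The $\varepsilon_n$-components $x_n$ of $x$ satisfy $fx_{n-1}-x_n=\delta_{n0}b$. They are almost all zero, but not all zero. If $m\le m'$ are the least and greatest indices with $x_n\ne0$, these equations force $m=0$ and $m'+1=0$. This is absurd. ∎

**Theorem 3.3.** *Let $f$ be a $\sigma$-semilinear bijection of $k^r$, $r\ge1$. Then $f-1$ is surjective if and only if $\sigma$ is locally finite and $f-1$ is injective.*

*Proof.* Write $f=A\sigma$ with $A\in \mathrm{GL}_r(k)$. If $\sigma$ is not locally finite, apply Proposition 3.1 to the entries of $A$. The vector $(s,0,\dots,0)$ has character $\varepsilon_0$, so $f-1$ is not surjective by Lemma 3.2.

Now let $\sigma$ be locally finite. Let $L$ range over the finitely generated $\sigma$-stable subfields containing the entries of $A$ and a transcendence basis. Each $L^r$ is finite-dimensional over $L^\sigma$, so $f-1$ is injective on $L^r$ if and only if it is surjective there.

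Injectivity on $k^r=\bigcup L^r$ therefore gives surjectivity. Conversely, the normalized trace $k\to L$ is an $L$-linear projection commuting with $\sigma$. So surjectivity on $k^r$ gives surjectivity, and hence injectivity, on every $L^r$. ∎

**Lemma 3.4.** *Let $Y\ne0$ be a lattice, let $w\in\mathrm{GL}(Y)$ have finite order, and let $\sigma\in\operatorname{Aut}k$. Let $\alpha=w\otimes\sigma$ act on $T=Y\otimes k^\times$. The following are equivalent:*

1. *$R(\alpha)=1$.*
2. *$\sigma$ is locally finite and $T^\alpha$ is finite.*
3. *$\sigma$ is locally finite, and $\det(w^n-1)\ne0$ whenever $n$ is the length of a $\sigma$-orbit in $k$.*

*They imply that $w\otimes\sigma-1$ is bijective on $Y\otimes k$.*

*Proof.* Suppose $\sigma$ is not locally finite. The element $s$ above has an infinite orbit, so it is transcendental. Thus $(1+s)/(1-s)$ is a nonzero vector of character $\varepsilon_0$ in $k^\times\otimes\mathbb Q$. Lemma 3.2, applied to $T\otimes\mathbb Q$, shows that 1 fails. So we may assume $\sigma$ is locally finite.

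Assume 3, and let $e>0$ be a common multiple of the finitely many determinants that occur. Let $L$ be finitely generated and $\sigma$-stable, and let $n$ be the order of $\sigma|_L$. This is the orbit length of a primitive element of $L/L^\sigma$. On $Y\otimes L^\times$ we have $\alpha^n=w^n\otimes1$, so $e$ kills the kernel and cokernel of $\alpha-1$ there, and hence on $T$. The kernel on $T$ is therefore finite. The cokernel is also divisible, so it is zero. The same argument applies to $Y\otimes k$.

Now suppose 3 fails. Take $x\in k$ with orbit length $n$, and $0\ne y\in Y$ with $w^ny=y$. For almost all $a\in\mathbb Q$ we have a fixed point
$$\sum_{j=0}^{n-1}w^jy\otimes(\sigma^jx+a)\in T^\alpha .$$
A character that is nonzero on $y$ sends this point to a nonconstant rational function of $a$. So there are infinitely many such points, and 2 fails.

These points lie in $Y\otimes L^\times$ for one finitely generated field $L$, and that group has finite torsion. Hence $(T\otimes\mathbb Q)^\alpha\ne0$. Averaging over the finite $\alpha$-orbits projects $T\otimes\mathbb Q$ onto this subspace and kills the image of $\alpha-1$. So 1 fails too. ∎

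Let $S$ be a finite-dimensional commutative $k$-algebra, with radical $\mathfrak m$ and primitive idempotents $e_i$. Its residue fields are copies of $k$. Let $\rho$ be a *ring* automorphism of $S$. If the $\rho$-orbit of $e_i$ has length $m_i$, then $\rho^{m_i}$ induces an automorphism $\tau_i$ of the $i$-th residue field.

An *$(S,\rho)$-module* is a finitely generated $S$-module $V$ with an additive bijection $f$ satisfying $f(rv)=\rho(r)f(v)$.

**Lemma 3.5.** *Let $V$ be an $(S,\rho)$-module.*

*(a) If $f-1$ is surjective, then it is bijective on every $(S,\rho)$-subquotient of $V$, and $\tau_i$ is locally finite whenever $e_iV\ne0$.*

*(b) If all $\tau_i$ are locally finite and $f-1$ is injective, then $f-1$ is bijective.*

*(c) If $k=\overline{\mathbb Q}$, then $V$ is a union of finite-dimensional $f$-stable $\mathbb Q$-subspaces.*

*Proof.* First let $\mathfrak mV=0$. Then $f^{m_i}$ is $\tau_i$-semilinear on $e_iV$. By (Cyc) and Theorem 3.3, (a) holds for $V$ itself, and so does (b). For (c), the map $f^{m_i}=A\tau_i$ preserves $L^r$ for every Galois number field $L$ containing the entries of $A$.

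In general, use induction on the least $j$ with $\mathfrak m^jV=0$.

For (a), $f-1$ is surjective on $V/\mathfrak mV$, hence bijective there. It is then surjective on $\mathfrak mV$, hence bijective there too. If $e_iV\neq0$, then $e_i(V/\mathfrak mV)\neq0$, which gives local finiteness. Applying the result to a quotient $V/V_1$ gives bijectivity on $V/V_1$, and therefore on $V_1$.

For (b), $f-1$ is bijective on $\mathfrak mV$. It is then injective on $V/\mathfrak mV$, hence bijective there.

Part (c) holds because torsion modules over the polynomial ring $\mathbb Q[X]$ are closed under extensions. ∎

## 4. The differential of an abstract automorphism

Let $G=T\ltimes U$ be connected solvable, with maximal torus $T$, unipotent radical $U$ and centre $Z$. Write $\bar G=G/Z=\bar T\ltimes\bar U$. Gothic letters denote Lie algebras. There are natural maps
$$\iota:\mathfrak g'\to\bar{\mathfrak g},\qquad[\ ,\ ]:\bar{\mathfrak g}\times\bar{\mathfrak g}\to\mathfrak g'.$$

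Let $\Phi$ be the set of nonzero weights of $T$ on $\mathfrak u$, viewed as characters of $\bar G$. It generates the character lattice of $\bar T$. The space $M=\bigoplus_{\chi\in\Phi}\mathfrak u_\chi$ lies in $\mathfrak g'$, and $\bar{\mathfrak u}=\bar{\mathfrak u}_0\oplus\iota M$.

We use the Mal'cev correspondence: an automorphism of a unipotent group in characteristic $0$ has the form $\exp\circ f\circ\log$, where $f$ is a $\mathbb Q$-linear Lie automorphism.

**Proposition 4.1.** *For every automorphism $\varphi$ of $G$ there are additive bijections of $\bar{\mathfrak g}$ and $\mathfrak g'$, both written $f$, a permutation $\pi$ of $\Phi$, and $\sigma_\chi\in\operatorname{Aut}k$, such that:*

*(a) $f\iota=\iota f$ and $[fx,fy]=f[x,y]$;*

*(b) $\varphi\bar U=\bar U$, $f\bar{\mathfrak u}=\bar{\mathfrak u}$, and $\varphi\circ\exp=\exp\circ f$ on $\bar{\mathfrak u}$ and on $\mathfrak g'$;*

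*(c) $(\pi\chi)(\varphi g)=\sigma_\chi(\chi(g))$ and $d(\pi\chi)(fx)=\sigma_\chi(d\chi(x))$ for $g\in\bar G$ and $x\in\bar{\mathfrak g}$.*

*Proof.* **The unipotent part.** The Mal'cev correspondence defines $f$ on $\mathfrak g'$, and $f\operatorname{Ad}(g)f^{-1}=\operatorname{Ad}(\varphi g)$ there. The elements acting unipotently on $\mathfrak g'$ form the subgroup $ZU$. So $\varphi$ preserves $\bar U$, and the correspondence defines $f$ on $\bar{\mathfrak u}$. Clearly $f\iota=\iota f$.

For $x,y\in\bar{\mathfrak u}$, the commutator of $\exp ax$ and $\exp by$ is a well-defined element of $G'$. Its logarithm is polynomial in $(a,b)\in\mathbb Q^2$, and the coefficient of $ab$ is $[x,y]$. This gives (a) on $\bar{\mathfrak u}\times\bar{\mathfrak u}$.

**Normalization.** The group $\varphi(T_{\rm tors})$ consists of semisimple elements, so it lies in a maximal torus [Hu, 19.4]. The proposition is unaffected by composing $\varphi$ with an inner automorphism. As $T$ has finitely many elements of each order, we may thus assume $\varphi(T_{\rm tors})=T_{\rm tors}$.

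Since $T_{\rm tors}$ is dense in $T$, the map $f$ preserves $M$ and $\bar{\mathfrak u}_0$, and $\varphi$ preserves $C=C_G(T)$. Put $D=Z(C)/Z=\bar T\times D_u$, with $D_u\subset\bar U$. This group acts faithfully on $M$, because $\mathfrak g=\mathfrak c\oplus M$. Regard $D$ as a closed subgroup of $\mathrm{GL}(M)$. Then $\varphi$ acts on $D$ as conjugation by $f$.

**The weights.** Let $\mathcal A\subset\operatorname{End}_k M$ be the commutative $\mathbb Q$-algebra generated by $D$. The maps $\mathbb Q[T]\to k$ defined by the $\chi\in\Phi$ are surjective. Their kernels are distinct, because distinct characters differ on a rational point of $T\cong(k^\times)^n$.

By the Chinese remainder theorem, $\mathcal A\supset\bigoplus k\,p_\chi$, where $p_\chi$ is the projection onto $\mathfrak u_\chi$. So $\mathcal A$ is a $k$-algebra containing $\mathfrak d$. Each $\mathcal Ap_\chi$ is local, and its residue map takes an operator to its unique eigenvalue on $\mathfrak u_\chi$.

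Conjugation by $f$ is a ring automorphism of $\mathcal A$. Define $\pi$ by $fp_\chi f^{-1}=p_{\pi\chi}$, and let $\sigma_\chi$ be the induced map of residue fields. This proves the first formula in (c) on $D$, and hence on $\bar G=D\bar U$.

**Conjugation by $f$ preserves $\mathfrak d$.** On $\mathfrak d_u=\log D_u$ it agrees with the map $f$ already defined on $\bar{\mathfrak u}$. The space $\bar{\mathfrak t}$ is additively generated by the elements $b\,d\lambda(1)$, with $b\in k$ and $\lambda$ a cocharacter. Put $b'=fbf^{-1}\in\mathcal A$. For almost all $a\in\mathbb Q$,
$$f\lambda(1+ab)f^{-1}=\sum_\chi(1+ab')^{\langle\chi,\lambda\rangle}p_{\pi\chi}.$$
The right side is a rational curve in $\mathrm{GL}(M)$ over $k$, with parameter $a$. It lies in $D$ for infinitely many $a$, so it lies in $D$. Its derivative at $0$, which is $f\,b\,d\lambda(1)f^{-1}$, therefore lies in $\mathfrak d$. The same holds for $f^{-1}$.

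Since $\bar{\mathfrak g}=\mathfrak d+\bar{\mathfrak u}$ and $\mathfrak d\cap\bar{\mathfrak u}=\mathfrak d_u$, conjugation on $\mathfrak d$ extends $f$ to a bijection of $\bar{\mathfrak g}$. The second formula in (c) follows from the definition of $\sigma_\chi$. The bracket identity holds on $\mathfrak d\times\iota M$ by construction, and both its sides vanish on $\mathfrak d\times(\mathfrak d+\bar{\mathfrak u}_0)$. ∎

### The ring of scalars

Let $S$ be the ring of pairs of additive endomorphisms of $\bar{\mathfrak g}$ and $\mathfrak g'$, both written $r$, such that
$$r\iota=\iota r,\qquad [rx,y]=[x,ry]=r[x,y].$$
For $r,r'\in S$ we have $rr'[x,y]=[rx,r'y]=r'r[x,y]$. The bracket is nondegenerate and its values generate $\mathfrak g'$. It follows that $S$ is commutative and acts faithfully on $\bar{\mathfrak g}$. It contains $k$, so its elements are $k$-linear, and it is a finite-dimensional $k$-algebra.

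Put $\rho(r)=frf^{-1}$, and use the notation $\mathfrak m,e_i,m_i,\tau_i$ of Section 3. Then $\bar{\mathfrak g}$, $\mathfrak g'$ and $\ker\iota$ are $(S,\rho)$-modules. So is $\bar{\mathfrak u}$, since it consists of the $x$ for which $v\mapsto[x,\iota v]$ is nilpotent on $\mathfrak g'$. So are the terms of its lower central series.

Identify $\bar T$ with $\bar G/\bar U$, on which $\varphi$ acts.

**Lemma 4.2.** *If $R(\varphi_{\bar T})<\infty$, then $\bar T^\varphi$ is finite and $f-1$ is bijective on $\bar{\mathfrak g}/\bar{\mathfrak u}$. If all $\tau_i$ are locally finite and $\bar T^\varphi$ is finite, then $R(\varphi_{\bar T})=1$.*

*Proof.* Write $r_i\in k$ for the $i$-th residue of $r\in S$. Each $\mathfrak u_\chi$, $\chi\in\Phi$, is $S$-stable. So it contains a vector $v\ne0$ with $rv=r_iv$ for all $r$, for some $i=i(\chi)$.

For $x\in\bar{\mathfrak t}$, the element $rx$ centralizes $\bar{\mathfrak t}$, so its only eigenvalue on $\mathfrak u_\chi$ is $d\chi(rx)$. Applying it to $v$ gives
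$$d\chi(rx)=r_{i(\chi)}\,d\chi(x).$$
Hence $S$ acts on $\mathfrak t_i=e_i(\bar{\mathfrak g}/\bar{\mathfrak u})$ through its $i$-th residue field. Moreover, the cocharacter lattice
$$Y=\{y\in\bar{\mathfrak g}/\bar{\mathfrak u}: d\chi(y)\in\mathbb Z\text{ for all }\chi\in\Phi\}$$
is the direct sum of the lattices $Y_i=Y\cap\mathfrak t_i$.

By Proposition 4.1(c), $d(\pi\chi)(fy)=d\chi(y)$ for $y\in Y$. So $f$ preserves $Y$ and has finite order on it. On $\mathfrak t_i$ the map $f$ is semilinear for the field automorphism $\sigma_i$ induced by $\rho$ on residue fields. Comparing with (c) gives $\sigma_\chi=\sigma_{i(\chi)}$. Evaluating the characters $\pi\chi$ now shows that
$$\varphi(y\otimes a)=fy\otimes\sigma_i(a)\qquad(y\in Y_i,\ a\in k^\times).$$

Put $w_i=f^{m_i}|_{Y_i}$. Then both $\varphi^{m_i}$ on $Y_i\otimes k^\times$ and $f^{m_i}$ on $Y_i\otimes k$ equal $w_i\otimes\tau_i$. The lemma follows from (Cyc) and Lemma 3.4. ∎

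## 5. Proof of Theorem 1

**Proposition 5.1.** *Let $G$ be connected solvable, with the notation of Section 4.*

*(a) If $R(\varphi)<\infty$, then $R(\varphi)=1$, all $\tau_i$ are locally finite, and $f-1$ is bijective on $\bar{\mathfrak g}$. If moreover $G$ is a stem group, then $f-1$ is bijective on $\mathfrak g'$ and $G^\varphi$ is finite.*

*(b) If $G$ is a stem group, all $\tau_i$ are locally finite and $G^\varphi$ is finite, then $R(\varphi)=1$.*

*Proof.* The groups $Z^\circ$ and $Z^\circ U$ are divisible and have finite index in $Z$ and $ZU$ respectively. So they are $\varphi$-stable. Also $Z^\circ U/Z^\circ\cong\bar U$. The lower central series of $\bar U$ gives a $\varphi$-stable series
$$G=N_0\supset N_1=Z^\circ U\supset\dots\supset N_l=Z^\circ\supset N_{l+1}=1.$$

All its layers are divisible abelian. The first is a torus isogenous to $\bar T$. The middle ones are identified by $\exp$ with $(S,\rho)$-modules. If $G$ is a stem group, so is the last one, since then $Z^\circ=\exp(\ker\iota)$.

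(a) Go down the series. If $(G/N_j)^\varphi$ is finite, Lemma 2.1(2) shows that $N_j/N_{j+1}$ has finite Reidemeister number, which must be $1$. For $j<l$ the fixed group of this layer is then finite, by Lemma 4.2 or Lemma 3.5(a). So $(G/N_{j+1})^\varphi$ is finite and the induction continues. Every layer has Reidemeister number $1$, and therefore $R(\varphi)=1$.

The same two lemmas show that $f-1$ is bijective on $\bar{\mathfrak g}$. Since $S$ is faithful on $\bar{\mathfrak g}$, all $\tau_i$ are locally finite.

For a stem group, Lemma 3.5(a) also applies to the last layer, so $G^\varphi$ is finite. In that case $f-1$ is bijective on $\ker\iota$ and on the submodule $\iota\mathfrak g'$ of $\bar{\mathfrak g}$, hence on $\mathfrak g'$.

(b) Go up the series. Suppose $(G/N_{j+1})^\varphi$ is finite. Then $N_j/N_{j+1}$ has finite fixed group, and so has Reidemeister number $1$. For $j\ge1$ this is Lemma 3.5(b). For $j=0$ it follows from Lemma 4.2 and Lemma 2.1(3),(4). By Lemma 2.1(3), $(G/N_j)^\varphi$ is finite, and the induction continues. Thus $R(\varphi)=1$. ∎

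This proves Theorem 1 for solvable groups. If $G$ is not solvable, its quotient by the largest solvable normal subgroup is a nontrivial semisimple group, so $R(\varphi)=\infty$ by (B). The next lemma completes the proof.

**Lemma 5.2.** *If $k=\overline{\mathbb Q}$ and $G$ is not solvable, then $G^\varphi$ is infinite.*

*Proof.* Replace $G$ by the last term of its derived series, so that $G$ is perfect. Its radical $N$ is then unipotent. It is $\varphi$-stable, being the smallest subgroup of finite index in the largest solvable normal subgroup. Let $f$ be the induced $\mathbb Q$-linear automorphism of $\mathfrak n=\operatorname{Lie}N$.

As $G$ is perfect, the $G/N$-module $V=\mathfrak n/[\mathfrak n,\mathfrak n]$ has no trivial summand. Let $\mathcal A\subset\operatorname{End}_kV$ be the $\mathbb Q$-algebra generated by $G$. It contains the logarithms of unipotent elements. These additively generate the image of $\operatorname{Lie}(G/N)$, so $\mathcal A$ contains the $k$-span of all nonempty products of elements of that image.

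This span contains the Casimir operator, which is invertible on $V$. By Cayley–Hamilton it contains all scalars. So the centre of $\mathcal A$ is a finite-dimensional commutative $k$-algebra normalized by $f$.

By Lemma 3.5(c), $V$ is a union of finite-dimensional $f$-stable $\mathbb Q$-spaces. So is each lower central quotient of $\mathfrak n$, being a quotient of a tensor power of $V$ over $\mathbb Q$. On these layers, injectivity of $f-1$ therefore implies surjectivity.

Suppose $G^\varphi$ is finite. Repeated use of Lemma 2.1(3) shows that $\varphi$ has finite fixed group on $G/N$, and then on its adjoint quotient. There $\varphi$ permutes the simple factors, which are the minimal normal subgroups. The first return map $\varphi_1$ to one factor $H$ has finite fixed group.

Take $H$ split over $\mathbb Q$. By [St2, Theorem 30], $\varphi_1=\psi\circ\sigma$ with $\psi$ algebraic and $\sigma$ a field automorphism. Choose a Galois number field $L$ over which $\psi$ is defined, and let $n$ be the order of $\sigma|_L$. Then $\varphi_1$ gives a semilinear automorphism of $H_L$ whose $n$-th power $\beta$ is an algebraic automorphism over $L$.

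By (A), the group $(H^\beta)^\circ$ has positive dimension. On it, $\varphi_1$ is a descent datum for $L/L^\sigma$. The rational points of the descended group are fixed by $\varphi_1$. They are infinite in number, because rational points of a connected linear group over a number field are Zariski dense [Bo, 18.3]. This is a contradiction. ∎

## 6. Proof of Theorem 3

Let $G$ be defined over an algebraically closed subfield $k_0$ of finite transcendence degree. Let $K\supset k_0$ be algebraically closed, and let $\sigma\in\operatorname{Aut}(K/k_0)$ and $g\in G(K)$.

On the function field $K(G)=\operatorname{Frac}(K\otimes_{k_0}k_0(G))$, the automorphism $\sigma\otimes1$ fixes the generic point $x$. Compose it with the $K$-automorphism sending $x$ to $xg$, and extend to an algebraic closure. This gives an extension of $(K,\sigma)$ of the same cardinality in which $g=x^{-1}\sigma(x)$.

Start with $(K_0,\sigma)=(k,\mathrm{id})$. Obtain $K_{n+1}$ from $K_n$ by performing this step for each $g\in G(K_n)$ in a well-ordered sequence, taking unions at limits. In $K_\infty=\bigcup K_n$, every element of $G(K_\infty)$ has the form $x^{-1}\sigma(x)$.

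The field $K_\infty$ is algebraically closed, contains $k$, and has cardinality $|k|$. So $K_\infty$ and $k$ both have transcendence degree $|k|$ over $k_0$, and they are $k_0$-isomorphic. Transporting $\sigma$ to $k$ proves the theorem. ∎

## 7. Proof of Theorem 2

In positive characteristic, $G$ is defined over a finite field. Frobenius is then an automorphism of $G(k)$ with Reidemeister number $1$, by the Lang–Steinberg theorem [St1, Theorem 10.1]. Together with Theorem 3, this shows that (i) is necessary. Assume (i) from now on.

If $G$ is not solvable, it has $R_\infty$ by (B) and satisfies (ii) by (A). So let $G$ be solvable, and write $G=A\times H$ as in Lemma 2.2. Since $Z(G)$ is connected, $Z(H)\subset H'$.

The groups $G$ and $H$ have the same datum $\mathcal D=(\bar{\mathfrak g},\mathfrak g',\iota,[\ ,\ ])$. A *linear automorphism of $\mathcal D$* is a pair of $k$-linear bijections of $\bar{\mathfrak g}$ and $\mathfrak g'$ respecting $\iota$ and the bracket.

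**Lemma 7.1.** *If $R(\varphi)<\infty$ for some $\varphi$, then $\mathcal D$ has a linear automorphism without eigenvalue $1$ on $E$. Here $E=\bar{\mathfrak g}\oplus\mathfrak g'$ if $A=1$, and $E=\bar{\mathfrak g}$ otherwise.*

*Proof.* By Proposition 5.1, $f-1$ is bijective on $E$ and all $\tau_i$ are locally finite. The datum $\mathcal D$ is the direct sum of the $e_i\mathcal D$, so it suffices to treat one index $i$. Put
$$V=e_i(\bar{\mathfrak g}\oplus\mathfrak g'),\qquad h=f^{m_i}|_V,\qquad\tau=\tau_i.$$
Let $\operatorname{gr}$ refer to the $\mathfrak m$-adic filtration. By Lemma 3.5(a) and (Cyc), $h-1$ is injective on $\operatorname{gr}(e_iE)$.

The datum $\mathcal D$ is defined over $\overline{\mathbb Q}$. So is $S$, which is cut out by linear equations, and hence so are $e_i$ and $\mathfrak m$. We can therefore choose bases of $e_i\bar{\mathfrak g}$ and $e_i\mathfrak g'$, adapted to the filtration, in which the structure constants of $\iota$ and the bracket lie in a number field $K$.

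For $a\in K$ we have $\rho^{m_i}(ae_i)=\tau(a)e_i+\nu$ with $\nu$ nilpotent. This element is a root of the minimal polynomial of $a$ over $\mathbb Q$. That polynomial is separable, so $\nu=0$. Thus $h(av)=\tau(a)h(v)$ for $a\in K$ and $v\in V$.

On $\operatorname{gr}V$ the map $h$ is $\tau$-semilinear over all of $k$. Let $L$ be a finitely generated $\tau$-stable field containing $K$ and the matrix entries of $\operatorname{gr}h$. Let $n$ be the order of $\tau|_L$. Then $h^n$ is $K$-linear.

Let $\beta$ be the $k$-linear map that agrees with $h^n$ on the chosen bases. It agrees with $h^n$ on their $K$-span, so it respects $\iota$ and the bracket. It preserves the filtration, and $\operatorname{gr}\beta$ agrees with $(\operatorname{gr}h)^n$ on the $L$-span of the graded basis. In particular $\beta$ is invertible.

Suppose $\beta$ has eigenvalue $1$ on $e_iE$. Then there is a nonzero $v\in\operatorname{gr}(e_iE)$, with coordinates in $L$, such that $h^nv=v$. For $a\in L$, the vector
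$$\sum_{j=0}^{n-1}\tau^j(a)\,h^jv$$
is fixed by $h$. By Dedekind's independence of characters, it is nonzero for some $a$. This contradicts the injectivity of $h-1$. ∎

**Lemma 7.2.** *For every linear automorphism $\beta$ of $\mathcal D$ there is an algebraic automorphism $\psi$ of $H$ such that $d\psi$ has the same eigenvalues as $\beta$ on $\bar{\mathfrak g}$ and on $\mathfrak z(\mathfrak h)=\ker\iota$.*

*Proof.* Choose a linear complement of $\mathfrak h'$ in $\mathfrak h$. Define $\tilde\beta$ to be $\beta$ on $\mathfrak h'$, and any linear lift of $\beta$ on the complement. Then $\tilde\beta$ induces $\beta$ on $\bar{\mathfrak g}$, and so is a Lie algebra automorphism of $\mathfrak h$.

Write $H=T\ltimes U$. The torus $T$ acts faithfully on $\mathfrak u$, because $Z(H)\subset U$. So $\mathfrak u$ is the nilradical and is $\tilde\beta$-stable.

The Cartan subalgebras of the solvable algebra $\mathfrak h$ are conjugate under $\operatorname{Ad}U$ [Bou, VII, §3]. Composing $\tilde\beta$ with an element of $\operatorname{Ad}U$ does not change the eigenvalues in question, since $U$ acts trivially on $\mathfrak z(\mathfrak h)$, on $\mathfrak h/\mathfrak u$ and on the lower central quotients of $\mathfrak u$. We may therefore assume that $\tilde\beta$ preserves the Cartan subalgebra $\mathfrak t\oplus\mathfrak u_0$.

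Then $\tilde\beta$ preserves $\mathfrak u_0$ and permutes the generalized weight spaces $\mathfrak u_\chi$. The induced map $w$ on $\mathfrak h/\mathfrak u=\mathfrak t$ permutes the $d\chi$ correspondingly. The weights generate the character lattice of $T$, so $w$ comes from an algebraic automorphism of $T$. Now $\psi(t\exp x)=w(t)\exp(\tilde\beta x)$ is the required automorphism. ∎

In characteristic $0$, an algebraic automorphism has finite fixed group exactly when its differential has no eigenvalue $1$. So if $G$ lacks $R_\infty$, the two lemmas give an algebraic automorphism $\mathrm{id}_A\times\psi$ that violates (ii).

Conversely, suppose (ii) fails. If $A=1$, then $G$ lacks $R_\infty$ by (A). So let $A\ne1$. Apply Lemma 7.2 to the differential of an algebraic automorphism violating (ii). We obtain an algebraic automorphism $\psi$ of $H$ with finite fixed group on $H/Z(H)=\bar G$. By (A), it has Reidemeister number $1$ on $\bar G$.

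The group $Z(H)$ is a countable $\mathbb Q$-vector space, and $A$ is divisible of infinite torsion-free rank. So, as an abstract group,
$$A=A_0\oplus\bigoplus_{n\ge1}Z_n,$$
with $A_0$ divisible and each $Z_n$ a copy of $Z_0=Z(H)$. Let $\delta:Z_n\to Z_{n-1}$ be the identifications.

Let $\theta\in\operatorname{Aut}A$ be $-1$ on $A_0$, the identity on $Z_1$, and $1+\delta$ on $Z_n$ for $n\ge2$. It is invertible because the shift is locally nilpotent. Let $\eta:A\to Z(H)$ be $\delta$ on $Z_1$ and zero on the other summands. Then
$$\varphi(a,h)=(\theta a,\ \eta(a)\psi(h))$$
is an automorphism of $G$.

On $Z(G)$, the map $\varphi-1$ sends $A_0$ onto $A_0$, and $Z_n$ onto $Z_{n-1}$ for every $n\ge1$. So it is surjective. By Lemma 2.1(1), $R(\varphi)=1$. This proves Theorem 2. ∎

*Proof of Corollary 4.* Necessity follows from the Frobenius argument and Theorem 3. For sufficiency, the characteristic quotient $B/Z(B)$ of a Borel subgroup $B$ is a Borel subgroup of the adjoint group. It has trivial centre, is defined over $\mathbb Q$, and satisfies (ii) by (A). Apply Theorem 2 and Lemma 2.1(1). ∎

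## 8. Sharpness

Let $\operatorname{Aff}(k)$ be the group of maps $z\mapsto sz+y$ with $s\neq0$, written $(s,y)$. It is a Borel subgroup of $\mathrm{PGL}_2$.

**8.1. Theorem 1(a) fails whenever $k$ has infinite transcendence degree over $\mathbb Q$.** Consider fields $(K,\sigma)$ with $1\notin(\sigma-1)K$. This property passes to unions of chains, and to algebraic closures by the normalized trace. It also passes to the following two extensions.

- $K(x)$ with $\sigma x=ax$, where $a\in K^\times$. Here take constant terms of Laurent expansions.
- $K(x)$ with $\sigma x=x+b$, where $b\notin(\sigma-1)K+K^\sigma$. If $\sigma z-z=1$, the polynomial part of $z$ satisfies the same equation and has some degree $n\ge1$. Its top coefficients satisfy $\sigma z_n=z_n$ and $\sigma z_{n-1}-z_{n-1}+nz_nb\in\{0,1\}$, contrary to the choice of $b$.

Iterating as in Section 6 gives $\sigma\in\operatorname{Aut}k$ such that $x\mapsto\sigma(x)/x$ is onto $k^\times$ and $k/(\sigma-1)k$ is one-dimensional over $k^\sigma$. Every $\sigma$-twisted class of $\operatorname{Aff}(k)$ then contains a translation. The classes correspond to the orbits of $(k^\sigma)^\times$ on $k/(\sigma-1)k$. Hence $R(\sigma)=2$.

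**8.2. Theorem 1(c) fails in every positive finite transcendence degree.** Take $\sigma$ that is not locally finite, for example with $\sigma t=t+1$ for a transcendental $t$. By Lemma 3.4 there is $a\in k^\times$ such that $a\sigma(y)=y$ has no nonzero solution. By Theorem 3.3 there is $b$ not of the form $a\sigma(y)-y$.

Conjugation by $z\mapsto a\sigma(z)+b$ is an automorphism of $\operatorname{Aff}(k)$. A fixed element $(s,y)$ satisfies $\sigma s=s$ and $a\sigma(y)-y=(s-1)b$. This forces $s=1$ and $y=0$. Yet $\operatorname{Aff}(k)$ has $R_\infty$ by Corollary 4.

**8.3. Theorem 1(c) needs the stem hypothesis.** Over $k=\overline{\mathbb Q}$, the group $\mathbb G_a\times\operatorname{Aff}(k)$ has $R_\infty$, because its quotient by the centre does.

Identify $\mathbb G_a(k)$ with $\bigoplus_{n\in\mathbb Z}k^\times\otimes\mathbb Q$. Let $\theta$ be the shift, and let $\eta$ be the natural map from $k^\times$ to the summand $n=0$. With bars denoting complex conjugation, the automorphism
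$$(a,(s,y))\mapsto(\theta a+\eta(s),\ (\bar s,2\bar y))$$
fixes only the two elements $(0,(\pm1,0))$.

**8.4. Theorem 2 needs a connected centre.** Let $k=\overline{\mathbb Q}$, let $\omega$ be a primitive cube root of unity, and put $\varpi=\omega-2$, which has norm $7$. Define two groups:

- $G_1=\mathbb G_m\ltimes k^2$, with weights $\pm7$;
- $G_2=T_2\ltimes k^3$, where $T_2$ has character lattice $\mathbb Z[\omega]$ and the weights are $\varpi,\omega\varpi,\omega^2\varpi$.

Both centres have order $7$. Let $G$ be the central quotient of $G_1\times G_2$ whose maximal torus has character lattice
$$X=\{(a,b)\in\mathbb Z\oplus\mathbb Z[\omega]:a\equiv b\bmod\varpi\}.$$
It is a stem group, since its centre is finite.

An algebraic automorphism of $G$ permutes the five weights. If its Reidemeister number were finite, it would fix no nonzero character, and so would act on $X$ as $(-1,\omega^{\pm1})$. But these maps send $(1,1)$ outside $X$. So $G$ satisfies (ii), by (A).

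Now let $\psi_1$ and $\psi_2$ be the algebraic automorphisms of $G_1$ and $G_2$ that act on characters by $-1$ and $\omega$, and on the vector groups by twice the corresponding coordinate permutations. Choose $\sigma_1$ in a Sylow pro-$3$ subgroup of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ that squares the seventh roots of unity. Let $\sigma_2$ be complex conjugation.

By Theorem 3.3 and Lemma 3.4, both automorphisms $\varphi_i=\psi_i\sigma_i$ have $R(\varphi_i)=1$. Both act on the centre by $z\mapsto z^{-2}$. So $\varphi_1\times\varphi_2$ descends to $G$, and $G$ does not have $R_\infty$.
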